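\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\g}{\psi}

\title{The weak order of an infinite Coxeter group\\ is strongly Sperner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every infinite parabolic quotient of a finitely generated Coxeter
group, with its weak order, is a disjoint union of infinite saturated chains. All
its truncations are therefore strongly Sperner. The proof combines the Chevalley
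formula in affine type with explicit strategies for the numbers game on compact
hyperbolic groups.
\end{abstract}

{\def\thefootnote{}\footnotetext{Key words: Sperner property, weak order, Coxeter
groups, Kac-Moody homogeneous spaces, numbers game.\\
Mathematics Subject Classification: 06A07, 20F55, 14M15}}

\section{Introduction}

Finding the largest antichains of a graded poset is a classical problem. A finite
graded poset is \emph{strongly Sperner} if, for every $k$, no union of $k$
antichains is larger than the union of the $k$ largest ranks. R.~Stanley
\cite{St80} deduced from the hard Lefschetz theorem that the Bruhat order on the
parabolic quotients of a finite Weyl group has this property. The weak order has far
fewer relations, and A.~Bj\"orner \cite{Bj} asked whether it is still Sperner. For
symmetric groups, following a conjecture of Stanley \cite{St17}, the strong Sperner
property was proved by C.~Gaetz and Y.~Gao \cite{GG}; see \cite{HPSW} for a second
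proof and \cite{GT} for certain intervals. Gaetz and Gao conjectured that it holds
for every finite Coxeter group.

For an infinite Coxeter group one asks the same question about the elements of
length at most $n$. In the Bruhat order the answer is again given by Hodge theory:
see A.~Bj\"orner and T.~Ekedahl \cite{BE} for the crystallographic case. In the weak
order, the closest result that we know is due to T.~Lam and M.~Shimozono \cite{LS}.
Their dual graded graphs give a positive answer for affine Weyl groups. This
construction uses a central element of the Kac-Moody algebra, so it gives nothing
when the Cartan matrix is invertible.

In this paper we settle the infinite case, for all Coxeter groups and all their
parabolic quotients.

To state the result, let $(W,S)$ be a Coxeter system with $S$ finite and length
function $l$. For $J\subset S$ we denote by $W^J$ the set of minimal length
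representatives of $W/W_J$. The (left) weak order on $W^J$ is graded by $l$, and its
covering relations are $w<sw$ with $s\in S$ and $l(sw)=l(w)+1$. We write $W^J_d$ for
the set of elements of length $d$.

\begin{theo}\label{main}
Assume that $W^J$ is infinite. Then there is an injective map $F:W^J\to W^J$ such
that $F(w)$ covers $w$ in the weak order for every $w$. Equivalently, $W^J$ is a
disjoint union of infinite saturated chains of the weak order.
\end{theo}

\begin{coro}\label{sperner}
Assume that $W^J$ is infinite and let $1\le k\le n+1$. In the weak order on
$\{w\in W^J: l(w)\le n\}$, a union of $k$ antichains has at most
$|W^J_{n-k+1}|+\dots+|W^J_n|$ elements. In particular this poset is strongly Sperner.
\end{coro}

For an infinite dimensional Kac-Moody homogeneous space $G/P$, Theorem \ref{main}
says that one can choose for each Schubert variety $X$ a minimal parabolic subgroup
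$P_X$ not stabilising $X$, in such a way that the Schubert varieties $P_X\cdot X$ are
pairwise distinct. This refines the fact that the even Betti numbers of $G/P$ are
nondecreasing.

We stress that the theorem concerns infinite quotients only. We have not seen it
stated as a conjecture, and we do not prove the conjecture of Gaetz and Gao on finite
groups.

The proof has two steps. We first show that a map $F$ for a single infinite parabolic
subgroup gives such a map for all quotients of an irreducible group containing it.
This leaves the minimal infinite Coxeter groups, which are affine or compact
hyperbolic. In the affine case we use the Chevalley formula as in \cite{LS}. In the
hyperbolic case we argue with the numbers game. There the linear form given by the
central element is replaced by inequalities, the strongest of which says that an
orbit stays inside the light cone.

Section \ref{sec-game} recalls the numbers game and proves these inequalities.
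Section \ref{sec-reduction} contains the reduction and the list of cases. The affine
groups are treated in Section \ref{sec-affine} and the compact hyperbolic groups in
Section \ref{sec-hyperbolic}. Two groups need a table, which we give in full; no
computer is used.

\medskip
{\bf Convention:} Elements of $S$ are identified with the nodes of the Coxeter
diagram. We set $\f=(1+\sqrt5)/2$ and $\g=\f-1=1/\f$.

\section{The numbers game}\label{sec-game}

\subsection{Orbits and strategies}

Let $(m_{ij})$ be the Coxeter matrix. For $i\ne j$ set $k_{ij}=2\cos(\pi/m_{ij})$, so
that $k_{ij}=0,1,\sqrt2,\f,2$ for $m_{ij}=2,3,4,5,\infty$. Let $E$ be the real vector
space with basis $(\al_i)_{i\in S}$ and with the symmetric form given by
$(\al_i,\al_i)=2$ and $(\al_i,\al_j)=-k_{ij}$. The group $W$ acts on $E$ by
$s_i(v)=v-(v,\al_i)\al_i$. It is finite if and only if the form is positive definite
\cite[6.4]{Hu}. For $K\subset S$ we denote by $E_K$ the span of the $\al_i$ with
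$i\in K$.

For $\mu\in E^*$ set $\mu_i=\mu(\al_i)$. The action on $E^*$ reads
\[
(s_i\mu)_i=-\mu_i,\qquad (s_i\mu)_j=\mu_j+k_{ij}\mu_i\quad(j\neq i).
\]
We call $i$ an \emph{ascent} of $\mu$ if $\mu_i>0$ and a \emph{descent} if
$\mu_i<0$. To \emph{fire} an ascent $i$ is to replace $\mu$ by $s_i\mu$. This is the
numbers game of S.~Mozes \cite{Mo}, in the form given in \cite[Chapter 4]{BB}. We say
that $\mu$ is $K$-dominant if it has no descent in $K$, and dominant if it has no
descent. The following is standard, see \cite[5.4 and 5.13]{Hu}.

\begin{fact}\label{orbit}
Let $\la$ be dominant and let $J=\{i:\la_i=0\}$. The stabiliser of $\la$ is $W_J$. The
map $w\mapsto w\la$ is a bijection from $W^J$ to $W\la$, which transforms the covering
relations of the weak order into firings.
\end{fact}

\begin{defi}
A \emph{strategy} on $W^J$ is an injective map $F:W^J\to W^J$ such that $F(w)$ covers
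$w$ for all $w$.
\end{defi}

To give a strategy it is enough to choose an ascent of each $\mu\in W\la$, in such a
way that the fired node can be recovered from the result of the firing. We may use
any $\la$ as in Fact \ref{orbit}. When $J=\emptyset$, the admissible $\la$ form an open
set and $W$ is countable. We may therefore assume that finitely many given nonzero
linear forms vanish nowhere on $W\la$. We then say that $\la$ is \emph{generic}.

\begin{proof}[Proof of Corollary \ref{sperner} from Theorem \ref{main}]
The sequences $w,F(w),F^2(w),\dots$, with $w$ outside the image of $F$, partition
$W^J$. Suppose that such a chain has $a$ elements of length at most $n$. A union of
$k$ antichains contains at most $\min(a,k)$ of them, and the ranks $n-k+1,\dots,n$
contain exactly $\min(a,k)$ of them. Now sum over the chains.
\end{proof}

\subsection{Two inequalities}

We say that $z=\sum c_i\al_i$ is \emph{expanding} if $z\ne0$, all $c_i$ are
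nonnegative, and $(z,\al_i)\le0$ for all $i$. The last condition reads
$\sum_{j\ne i}k_{ij}c_j\ge2c_i$.

\begin{lemm}\label{linear}
(i) If $z$ is expanding and $\la$ is dominant, then $\mu(z)\ge\la(z)$ for all
$\mu\in W\la$. In particular $\mu(z)>0$ if all $\la_i$ are positive.

(ii) If $W$ is infinite and irreducible, there is an expanding vector with all
$c_i>0$.
\end{lemm}

\begin{proof}
Firing $i$ adds $-(z,\al_i)\mu_i\ge0$ to $\mu(z)$, which gives (i). In (ii) the form is
not positive definite. The matrix $(k_{ij})$ with zero diagonal thus has
Perron-Frobenius eigenvalue at least $2$, and we take its positive eigenvector.
\end{proof}

Now let $0$ be a node such that $I=S\setminus\{0\}$ generates a finite group. The
space $E_I$ is Euclidean. Write $\al_0=z+v$ with $v\in E_I$ and $z$ orthogonal to
$E_I$. For $\mu\in E^*$ we denote by $\bar\mu\in E_I$ the vector which represents the
restriction of $\mu$ to $E_I$.

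\begin{lemm}\label{cone}
Assume that $|v|^2>2$. Fix positive numbers $\la_i$ for $i\in I$. If $\la_0$ is large
enough, then
\[
\mu(z)>\sqrt{|v|^2-2}\ |\bar\mu|\qquad\text{for all }\mu\in W\la .
\]
\end{lemm}

\begin{proof}
The vector $-v$ is dominant for the finite group $W_I$, so it is a nonnegative
combination of simple roots. Moreover $(z,\al_0)=(z,z)=2-|v|^2<0$. Thus $z$ is
expanding and $\mu(z)>0$. The form on $E$ is nondegenerate, and the dual form
\[
|\bar\mu|^2-\frac{\mu(z)^2}{|v|^2-2}
\]
is $W$-invariant. It is negative at $\la$ when $\la_0$ is large, hence on all of
$W\la$.
\end{proof}

\section{Reduction to the minimal infinite groups}\label{sec-reduction}

\subsection{From a parabolic subgroup to all quotients}

We say that a Coxeter group is \emph{minimal infinite} if it is infinite and all its
proper standard parabolic subgroups are finite. Its diagram is then connected.

\begin{lemm}\label{finite-stab}
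If $W$ has a strategy and $W_J$ is finite, then $W^J$ has a strategy.
\end{lemm}

\begin{proof}
Right multiplication by the longest element of $W_J$ identifies $W^J$, with its weak
order, with the set of elements having every $s\in J$ as a right descent. This is an
upper set for the left weak order, so a strategy on $W$ preserves it.
\end{proof}

\begin{prop}\label{reduction}
If every minimal infinite Coxeter group has a strategy, then Theorem \ref{main}
holds.
\end{prop}

\begin{proof}
The poset $W^J$ is the product of the corresponding posets for the irreducible
factors of $W$. One of them is infinite, and a strategy on it gives a strategy on the
product. We may thus assume that $W$ is irreducible and infinite. We work on the
orbit $W\la$ of Fact \ref{orbit}, where $\la\ne0$. Choose $K\subset S$ with $W_K$
minimal infinite.

We first define $F(\mu)$ when $\mu$ does not vanish on $E_K$. An element $\nu$ of
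smallest rank in $W_K\mu$ is $K$-dominant. By Fact \ref{orbit}, the stabiliser of
$\nu|_{E_K}$ in $W_K$ is generated by $K'=\{i\in K:\nu_i=0\}$, so it also fixes $\nu$.
Thus $W_K\mu$, with the firings of nodes of $K$, is isomorphic to $(W_K)^{K'}$. As
$K'\ne K$, the group $W_{K'}$ is finite. Lemma \ref{finite-stab} gives a strategy on
each such $W_K$-orbit, which we take for $F$. All the images obtained in this way have
a descent in $K$.

Number the nodes of $S\setminus K$ as $1,\dots,n$, so that the diagram on
$K_i=K\cup\{1,\dots,i\}$ is connected for every $i$. Let $\mu$ vanish on $E_K$ and let
$i$ be the first index with $\mu_i\ne0$. The restriction of $s_i\mu$ to $E_{K_{i-1}}$
has coordinates $k_{ij}\mu_i$, which are not all zero. As above, this restriction is
conjugate under $W_{K_{i-1}}$ to a dominant element. By Lemma \ref{linear} for
$W_{K_{i-1}}$, a combination of its coordinates with positive coefficients is
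nonnegative. Hence $\mu_i>0$, and we set $F(\mu)=s_i\mu$.

This element has no descent in $K_{i-1}$ and has the descent $i$. It therefore differs
from the images of the first kind, and it determines $i$. So $F$ is injective.
\end{proof}

\subsection{The list of cases}

By Lann\'er's classification \cite{La} (see \cite[Section 6.9]{Da} or
\cite[6.8--6.9]{Hu}), a minimal infinite Coxeter group is irreducible affine, or has
rank $3$ with all $m_{ij}$ finite, or is one of fourteen groups of rank $4$ or $5$. We
describe paths and cycles by their successive edge labels. The \emph{fork} of rank
$n+1$ is obtained from $D_n$ by joining a node $0$ to the node $1$ with label $5$. Here
$D_3=A_3$, with node $1$ in the middle. The following array lists all cases and the
lemma which gives a strategy on $W$.
\[
\begin{array}{lc}
\text{Diagram}&\text{Lemma}\\ \hline
\text{affine}&\ref{affine}\\
\text{rank }3&\ref{rank3}\\
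\text{cycles }(4,3,3,3),\ (5,3,3,3),\ (4,3,4,3),\ (5,3,4,3),\ (5,3,5,3),\ (4,3,3,3,3)&\ref{cycle}\\
\text{paths }[5,3,4],\ [5,3,5],\ [5,3,3,4],\ [5,3,3,5]&\ref{path}\\
\text{forks of rank $4$ and $5$}&\ref{fork}\\
\text{path }[3,5,3]&\ref{h3}\\
\text{path }[3,3,3,5]&\ref{h4}
\end{array}
\]
Together with Proposition \ref{reduction}, these lemmas prove Theorem \ref{main}. From
now on all the coordinates of $\la$ are positive, so no element of $W\la$ has a zero
coordinate.

\section{Affine case}\label{sec-affine}

The commutation relation below is due to Lam and Shimozono \cite{LS}. The way it is
used goes back to Stanley \cite{St88} and S.~Fomin \cite{Fo}. We include the short
proof.

\begin{lemm}\label{affine}
An irreducible affine Coxeter group has a strategy.
\end{lemm}

\begin{proof}
Let $V$ be the vector space with basis $W$, graded by length. Define $u_i(w)=s_iw$ if
$l(s_iw)>l(w)$, and $u_i(w)=0$ otherwise. Thus $u_i^2=0$. For a reflection $t$ let
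$\beta_t$ be its positive root. Consider the Chevalley operator
\[
D(w)=\sum_{t:\ l(wt)=l(w)-1}\la(\beta_t)\,wt .
\]
If $w=s_{i_1}\cdots s_{i_d}$ is reduced, the strong exchange property gives
\[
D(w)=\sum_{p=1}^d(s_{i_{p+1}}\cdots s_{i_d}\la)_{i_p}\
u_{i_1}\cdots\widehat{u_{i_p}}\cdots u_{i_d}(e).
\]
We claim that $(Du_i-u_iD)(w)=(w\la)_i\,w$. If $l(s_iw)>l(w)$, this follows from the last
formula. Otherwise $w=u_i(w')$ with $w'=s_iw$. Then $Du_i(w)=0$, and by the first case
\[
u_iD(w)=u_i\big(u_iD(w')+(w'\la)_i\,w'\big)=-(w\la)_i\,w .
\]
This proves the claim.

Let $z=\sum c_i\al_i$, with all $c_i>0$, span the kernel of the form, and normalise it
by $\la(z)=1$. Since $z$ is $W$-invariant, the operator $U=\sum c_iu_i$ satisfies
$DU-UD=1$. By induction $U^nD^n=\prod_{j=0}^{n-1}(UD-j)$. If $Ux=0$, then $UDx=-x$, and
so $U^nD^nx=(-1)^nn!\,x$. As $D^nx=0$ for large $n$, we get $x=0$.

Thus the matrix of $U$ from degree $d$ to degree $d+1$ has a nonzero minor using all
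the elements of length $d$. A nonzero term of this minor defines $F$ in rank $d$.
\end{proof}

\section{Compact hyperbolic case}\label{sec-hyperbolic}

\subsection{Rank three}

\begin{lemm}\label{rank3}
A minimal infinite Coxeter group of rank $3$ has a strategy.
\end{lemm}

\begin{proof}
Let $S=\{r,s,t\}$. We must match rank $d$ into rank $d+1$, and we may assume $d\ge1$. Every
element of these ranks has a descent, and it has an ascent by Lemma \ref{linear}. The
graph of firings between the two ranks therefore has all degrees at most $2$, and no
lower vertex is isolated. Its components are paths and even cycles. If the matching
does not exist, some component $C$ is a path with both ends in rank $d$. Every upper
vertex of $C$ then has two descents.

Suppose that the diagram is a triangle. Then $\al_r+\al_s+\al_t$ is expanding. Let $y$
be an upper vertex of $C$, say with descents $s$ and $t$, and let $x=sy$. We have
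$x_s+x_t=y_t+(k_{st}-1)y_s<0$. Hence $x_r>0$ by Lemma \ref{linear}, and $x$ has two
ascents. This applies to every lower vertex of $C$, so $C$ has no end, a contradiction.

Suppose now that $s$ and $t$ commute. Set $a=k_{rs}$ and $b=k_{rt}$. As $W$ is infinite
we have $a^2+b^2\ge4$, so $2\al_r+a\al_s+b\al_t$ is expanding. This gives
\begin{equation}\label{eq-rank3}
(s\mu)_r+(t\mu)_r=2\mu_r+a\mu_s+b\mu_t>0\qquad\text{for all }\mu\in W\la .
\end{equation}
Assume that an upper vertex $y$ of $C$ has the descent $r$, its other descent being $s$,
say. Then $x=sy$ has the ascents $s$ and $t$, so $y'=tx$ is an upper vertex of $C$. We
have $y'_s=x_s>0$, and $y'_r>-y_r>0$ by (\ref{eq-rank3}) applied to $x$. Thus $y'$ has only
one descent, which is impossible.

Every upper vertex $y$ of $C$ therefore has the descents $s$ and $t$. By
(\ref{eq-rank3}) applied to $y$, one of $sy$ and $ty$ has the ascent $r$. Firing it
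gives an upper vertex of $C$ with the descent $r$, a contradiction.
\end{proof}

\subsection{Cycles}

We number the nodes $0,\dots,n-1$ cyclically, with $n=4$ or $5$. For the six cycles of
the list this can be done so that $k=k_{01}$ and $k'=k_{n-2,n-1}$ satisfy
$k\ge k'\ge1$, while all other edges have label $3$.

\begin{lemm}\label{cycle}
These groups have a strategy.
\end{lemm}

\begin{proof}
Set $c_0=c_{n-1}=k'$ and $c_i=1$ otherwise. The vector $\sum c_i\al_i$ is expanding.
Indeed, at the nodes $0$, $1$, $n-2$ and $n-1$ the conditions read
\[
k+k'\ge2k',\qquad kk'+1\ge2,\qquad 1+k'^2\ge2,\qquad k'+k'\ge2k',
\]
and for $n=5$ equality holds at the node $2$. Given $\mu\in W\la$, define
$x_1,\dots,x_n$, up to a common translation, by $x_i-x_{i+1}=c_i\mu_i$. Let $p(\mu)$ be
the last index at which $x$ is maximal.

If $p=p(\mu)<n$, then $\mu_p>0$ and we fire $p$. We have
\[
c_{p-1}k_{p-1,p}=c_p\quad(p\ge2),\qquad c_{p+1}k_{p,p+1}\ge c_p\quad(p\le n-2).
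\]
So this firing fixes $x_1,\dots,x_{p-1}$, exchanges $x_p$ and $x_{p+1}$, and weakly
decreases the later entries. Hence $p(F\mu)=p+1$.

If $p(\mu)=n$, Lemma \ref{linear} gives $k'\mu_0>x_n-x_1\ge0$, and we fire $0$. This
increases $x_1$ by $k\mu_0>x_n-x_1$, decreases $x_n$, and fixes the other entries. Hence
$p(F\mu)=1$.

In both cases the fired node is $p(F\mu)-1$.
\end{proof}

\subsection{Paths with two multiple edges}

We number the nodes $0,\dots,n$ along the path, with $n=3$ or $4$. The numbers $k=k_{01}$
and $k'=k_{n-1,n}$ are at least $\sqrt2$, and the other edges have label $3$.

\begin{lemm}\label{path}
These groups have a strategy.
\end{lemm}

\begin{proof}
Set $c_0=1/k$, $c_n=1/k'$ and $c_i=1$ otherwise. Since $k^2\ge2$ and $k'^2\ge2$, the
vector $\sum c_i\al_i$ is expanding. Define $x_0,\dots,x_{n+1}$, up to translation, by
$x_i-x_{i+1}=c_i\mu_i$. By Lemma \ref{linear} the number $h=x_0-x_{n+1}$ is positive.
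For $1\le i\le n$ set
\[
a_i=x_i-x_{n+1},\qquad b_i=x_0-x_i .
\]
We take $\la$ generic, so that these $2n$ numbers are distinct for all $\mu\in W\la$. The
largest one is positive because $a_i+b_i=h$. If it is $a_p$ we fire $p$, and if it is
$b_p$ we fire $p-1$. In each case this node is an ascent.

For $1\le i\le n-1$, firing $i$ exchanges $x_i$ and $x_{i+1}$. Such a move takes the
maximum from $a_p$ to $a_{p+1}$, or from $b_p$ to $b_{p-1}$.

Suppose that the maximum is $b=b_1$, so that we fire $0$. This adds $k^2b$ to $x_1$ and
$(k^2-2)b$ to $x_0$. The new value of $a_1$ is $h+(k^2-1)b$, and that of $b_1$ is $-b$.
For $i\ge2$ the number $a_i$ is unchanged and the new $b_i$ is less than $(k^2-1)b$. So
the maximum is now $a_1$. Symmetrically, firing $n$ takes the maximum from $a_n$ to $b_n$.

The fired node is therefore $p-1$ if the maximum for $F\mu$ is $a_p$, and $p$ if it is
$b_p$.
\end{proof}

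\subsection{Forks}

Here $I=\{1,\dots,n\}$ is of type $D_n$ with $n=3$ or $4$. In an orthonormal basis of
$E_I$ we have $\al_i=e_i-e_{i+1}$ for $i<n$, and $\al_n=e_{n-1}+e_n$. With the notation of
Lemma \ref{cone}, we have $v=-\f e_1$.

\begin{lemm}\label{fork}
These groups have a strategy.
\end{lemm}

\begin{proof}
Set $x_i=\mu(e_i)$ and $M=\max|x_i|$. We take $\la$ generic and as in Lemma \ref{cone}.
The numbers $|x_i|$ are then distinct and nonzero. Since $\f^2-2=1/\f$, we have
$\f\,\mu(z)>M$.

If $x_1<0$, then $\mu_0=\mu(z)-\f x_1>0$ and we fire $0$. This fixes $x_2,\dots,x_n$ and
replaces $x_1$ by
\[
x_1+\f\mu_0=\f\,\mu(z)-\f x_1>M .
\]
So the entry of largest absolute value of $F\mu$ is the first one, and it is positive.

If $x_1>0$ we fire a node of $I$, and we define the rule on each $W_I$-orbit
separately. The number $M$ and the parity of the number of negative $x_i$ are constant
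on the orbit. Changing $e_n$ into $-e_n$ only exchanges the names of the nodes $n-1$
and $n$, so we may assume that this parity is even. There are four cases.
\begin{itemize}
\item If $x_p=M$ with $p<n$, we fire $p$. The result has $M$ in position $p+1\ge2$.
\item If $x_n=M$, we fire $n$. The result has $-M$ in position $n-1$.
\item If $x_p=-M$ with $2\le p\le n-1$, we fire $p-1$. The result has $-M$ in position
$p-1\le n-2$.
\item If $x_n=-M$, the signs of $x_1,\dots,x_{n-1}$ are $({+},{-})$ for $n=3$, and
$({+},{+},{-})$ or $({+},{-},{+})$ for $n=4$. We exchange the negative entry with the
preceding one. The result still has $-M$ in position $n$, and its signs determine the
fired node.
\end{itemize}
None of these results has $M$ in position $1$, and each of them determines the fired
node. Hence $F$ is injective.
\end{proof}

\subsection{A criterion for the last two groups}

In the two remaining cases we number the nodes $0,1,\dots$ along the path, so that
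$m_{01}=3$. Set $I=S\setminus\{0\}$ and $K=I\setminus\{1\}$. We identify $E_I$ with its
dual. Let $(\om_i)_{i\in I}$ be the basis of $E_I$ dual to the simple roots, and set
$\om=\om_1$. Then $v=-\om$, and in both cases we shall see that $|\om|^2>2$. Define acute
angles by
\[
\sin\theta_0=\frac{\sqrt2}{|\om|},\qquad
\cos\theta_1=1-\frac1{|\om|^2},\qquad
\theta_2=\max_{i\in I}\angle(\om,\om_i).
\]
Thus $\theta_1$ is the angle between $\om$ and $s_1\om=\om-\al_1$. Every nonzero dominant
vector of $E_I$ makes an angle at most $\theta_2$ with $\om$.

\begin{lemm}\label{criterion}
Assume that the finite orbit $W_I\om$ is a disjoint union of chains of firings, and
that the last element of each chain makes an angle greater than
$\theta_0+\theta_1+\theta_2$ with $\om$. Then $W$ has a strategy.
\end{lemm}

\begin{proof}
Take $\la$ as in Lemma \ref{cone}. Each $\mu\in W\la$ is uniquely of the form $u\nu$, with
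$u\in W_I$ and $\nu$ an $I$-dominant element. Set $\gamma(\mu)=u\om$. The map $\gamma$ is
$W_I$-equivariant, and $\angle(\bar\mu,\gamma(\mu))\le\theta_2$.

If $\gamma(\mu)$ is not last in its chain, we fire the node $i\in I$ which leads to the
next element of the chain. It is an ascent of $\mu$, because $(u\om,\al_i)>0$ forces the
root $u^{-1}\al_i$ to be positive. In this case $\gamma(F\mu)$ is not first in its chain,
and it determines $i$.

If $\gamma(\mu)$ is last, we claim that $0$ is an ascent and that $\gamma(s_0\mu)=\om$. We
then fire $0$. As $\om$ is first in its chain, the claim proves the lemma.

We have $\angle(\bar\mu,\om)>\theta_0+\theta_1$. Let $\beta$ be zero or an element of
$W_K\al_1$. The group $W_K$ fixes $\om$, so $\om-\beta$ has length $|\om|$ and makes an
angle at most $\theta_1$ with $\om$. Its angle with $\bar\mu$ thus exceeds $\theta_0$.
Since $\al_0=z-\om$, Lemma \ref{cone} gives
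\[
\mu(\al_0+\beta)=\mu(z)-(\bar\mu,\om-\beta)>
|\bar\mu|\left(\sqrt{|\om|^2-2}-|\om|\cos\theta_0\right)=0 .
\]
For $\beta=0$ this says that $0$ is an ascent. For $\beta\in W_K\al_1$ we have
$s_0\beta=\al_0+\beta$, so $s_0\mu$ is positive on $W_K\al_1$. Choose $u'\in W_K$ such that
$u's_0\mu$ is $K$-dominant. This element is also positive on $\al_1$, hence it is
$I$-dominant. Therefore $\gamma(s_0\mu)=u'^{-1}\om=\om$.
\end{proof}

In the next two subsections a vector $\gamma\in E_I$ is given by its coordinates
$(\gamma,\al_i)$. A subscript indicates the node fired to obtain the next vector. If we
change all signs in a chain of firings and read it backwards, we get another chain of
firings, which we call the \emph{opposite} chain.

\subsection{The group $[3,5,3]$}

\begin{lemm}\label{h3}
The group $[3,5,3]$ has a strategy.
\end{lemm}

\begin{proof}
The group $W_I$ is of type $H_3$, with $k_{12}=\f$ and $k_{23}=1$. Inverting its Gram
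matrix gives
\[
|\om|^2=\frac{3\f^2}2,\qquad \cos^2\angle(\om,\om_2)=\frac{\f^2}3,\qquad
\cos^2\angle(\om,\om_3)=\frac{\f^2}{3(4-\f^2)} .
\]
Hence $\theta_0<46^\circ$, $\theta_1<42^\circ$ and $\theta_2<38^\circ$, and their sum is
less than $126^\circ$. The orbit $W_I\om$ has $120/6=20$ elements and is stable under
$-1$. It is the disjoint union of the chain
\begin{gather*}
(1,0,0)_1,\quad(-1,\f,0)_2,\quad(\f,-\f,\f)_1,\quad(-\f,1,\f)_2,\quad(0,-1,\f^2)_3,\\
(0,\f,-\f^2)_2,\quad(\f^2,-\f,-1)_1,\quad(-\f^2,\f^2,-1)_2,\quad(\f,-\f^2,\f)_1,\quad(-\f,0,\f)
\end{gather*}
and the opposite chain. The last elements are $-s_3s_2s_1\om$ and $-\om$. Their angles
with $\om$ are $180^\circ-\theta_1>138^\circ$ and $180^\circ$, so Lemma \ref{criterion}
applies.
\end{proof}

\subsection{The group $[3,3,3,5]$}

\begin{lemm}\label{h4}
The group $[3,3,3,5]$ has a strategy.
\end{lemm}

\begin{proof}
The group $W_I$ is of type $H_4$, with $k_{12}=k_{23}=1$ and $k_{34}=\f$. Inverting its
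Gram matrix gives $|\om|^2=2\f^2$, and for $i=2,3,4$ the values of
$\cos^2\angle(\om,\om_i)$ are
\[
\frac{\f^2(4-\f^2)}4,\qquad\frac{\f^2}3,\qquad\frac{\f^4}8 .
\]
Hence $\theta_0<39^\circ$, $\theta_1=36^\circ$ and $\theta_2<23^\circ$, and their sum is
less than $98^\circ$.

The orbit $W_I\om$ has $14400/120=120$ elements. We multiply it by $\g$, which changes
neither the firings nor the angles. The columns below are chains of firings in the
rescaled orbit. The first entry of the second, third and fourth column is obtained from
the entry one row higher in the preceding column by firing $2$, $2$ and $3$
respectively.
\[
\small
\begin{array}{r|llll}
\text{rank}&&&&\\ \hline
0&(\g,0,0,0)_1\\
1&(-\g,\g,0,0)_2\\
2&(0,-\g,\g,0)_3\\
3&(0,0,-\g,1)_4\\
4&(0,0,1,-1)_3\\
5&(0,1,-1,\g)_4\\
6&(0,1,0,-\g)_2&(1,-1,0,\g)_1\\
7&(1,-1,1,-\g)_3&(-1,0,0,\g)_4\\
8&(1,0,-1,1)_4&(-1,0,1,-\g)_3\\
9&(1,0,\g,-1)_3&(-1,1,-1,1)_4\\
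10&(1,\g,-\g,0)_2&(-1,1,\g,-1)_3&(0,-1,0,1)_4\\
11&(\f,-\g,0,0)_1&(-1,\f,-\g,0)_2&(0,-1,\f,-1)_3\\
12&(-\f,1,0,0)_2&(\g,-\f,1,0)_3&(0,\g,-\f,\f)_4\\
13&(-\g,-1,1,0)_3&(\g,-\g,-1,\f)_4&(0,\g,1,-\f)_3\\
14&(-\g,0,-1,\f)_4&(\g,-\g,\f,-\f)_3&(0,\f,-1,0)_2\\
15&(-\g,0,\f,-\f)_3&(\g,1,-\f,1)_4&(\f,-\f,\g,0)_1\\
16&(-\g,\f,-\f,1)_2&(\g,1,0,-1)_1&(-\f,0,\g,0)_3&(\f,-1,-\g,1)_4\\
17&(1,-\f,0,1)_1&(-\g,\f,0,-1)_2&(-\f,\g,-\g,1)_4&(\f,-1,1,-1)_3\\
18&(-1,-\g,0,1)_4&(1,-\f,\f,-1)_3&(-\f,\g,1,-1)_3&(\f,0,-1,\g)_4\\
19&(-1,-\g,\f,-1)_3&(1,0,-\f,\f)_4&(-\f,\f,-1,\g)_2&(\f,0,0,-\g)_1\\
20&(-1,1,-\f,\f)_4&(1,0,1,-\f)_3&(0,-\f,\g,\g)_3&(-\f,\f,0,-\g)_2\\
21&(-1,1,1,-\f)_3&(1,1,-1,0)_2&(0,-1,-\g,\f)_4&(0,-\f,\f,-\g)_3\\
22&(-1,2,-1,0)&(2,-1,0,0)&(0,-1,2,-\f)&(0,0,-\f,2)
\end{array}
\]
The last row consists of the simple roots $\al_2,\al_1,\al_3,\al_4$. We prolong each
column by the firing $\al_i\mapsto-\al_i$, followed by the opposite chain. The table has
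$60$ distinct entries, and their negatives have rank at least $23$. So the four prolonged
chains partition the orbit. Their last elements are the negatives of the first entries
of the columns.

Let $\gamma$ be the first entry of a column. It is a root, and $(\gamma,\om)$ is its
coefficient on $\al_1$. This coefficient is at least the sum of the coordinates fired at
the node $1$ in the column. Each column contains such a firing with a coordinate at least
$1$, in ranks $11$, $6$, $15$ and $19$ respectively. Hence
\[
\cos\angle(\gamma,\om)\ge\frac1{\sqrt2\,|\om|}=\frac1{2\f}=\cos72^\circ .
\]
Thus $-\gamma$ makes an angle at least $108^\circ$ with $\om$, and Lemma \ref{criterion}
applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rema}
Theorem \ref{main} cannot be strengthened to the normalised matching property. In type
$\widetilde A_2$ the ranks $3$ and $4$ have $9$ and $12$ elements, while $s_1s_2s_1$ is
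covered by a single element.
\end{rema}

\end{document}
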